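\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\prune}{\operatorname{prune}}
\newcommand{\env}{\operatorname{env}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sep}{\operatorname{sep}}

\title{A Truly Sub-cubic Algorithm for\\ Maximum-Weight Convex Sets and Bichromatic Discrepancy\\ via Bounded-Difference Min-Plus Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Given $n$ points in the plane with positive and negative weights, how fast can one find a convex set of maximum total weight? For weights $\pm1$ this is the problem of computing the bichromatic discrepancy of convex sets, or of fitting a convex classifier with the fewest errors. The known algorithms follow a dynamic program from 1980 and take cubic time. We give the first truly sub-cubic algorithm. For points in general position with bounded integer weights, it runs in randomized time $\tO(n^{(7+2\omega)/4})$, which is $O(n^{2.876})$ with the current bound on the matrix multiplication exponent $\omega$.

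We build on the bounded-difference $(\min,+)$-product of Bringmann, Grandoni, Saha and Vassilevska Williams. The tables of our dynamic program do not have bounded differences. We prove, however, that an optimal polygon never uses an entry that is much worse than a nearby one. Once these entries are deleted, the tables are regular enough for fast matrix multiplication.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, no three collinear, with integer weights $w(z)$. The weight of a region $K$ is $w(K)=\sum_{z\in K\cap P}w(z)$. The \emph{Maximum-Weight Convex Set} problem (MWCS) asks for a convex set of maximum weight. Its main special case has red points of weight $1$ and blue points of weight $-1$. Optimizing this objective over a family of shapes is a standard task in geometric discrepancy and agnostic learning \cite{DG95,DGM96,Fis95}.

MWCS can be solved in $O(n^3)$ time: try each point as a first vertex, and grow the polygon side by side in $O(n^2)$ time. This scheme goes back to Chv\'atal and Klincsek \cite{CK80}. Eppstein, Overmars, Rote and Woeginger \cite{EORW92} extended it to decomposable objectives, and Bautista-Santiago et al.\ \cite{BDLPUV11} applied it to colored and weighted points. To our knowledge, the existence of a \emph{truly sub-cubic} algorithm, with running time $O(n^{3-\eps})$ for a constant $\eps>0$, has remained open even for weights $\pm1$.

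Several cubic dynamic programs have been accelerated through the $(\min,+)$-product, defined by $(A\star B)_{i,j}=\min_k\{A_{i,k}+B_{k,j}\}$. Three kinds of algorithms for $n\times n$ matrices are relevant here:
\begin{itemize}\itemsep0pt
\item[(1)] Finite entries of absolute value at most $M$ allow time $\tO(Mn^\omega)$ \cite{AGM97}.
\item[(2)] If consecutive entries in each row of one factor differ by at most $W=O(n^{3-\omega-\eps})$, the product takes truly sub-cubic time \cite{BGSV17}. For $W=O(1)$ the bound is $\tO(n^{(3+\omega)/2})$ \cite{CDXZ22}.
\item[(3)] Arbitrary matrices were recently shown to admit truly sub-cubic algorithms \cite{AV26}. All published exponents that we know of are above $2.99$; see \cite{BZ26}.
\end{itemize}
We will reduce MWCS to products of matrices that record the costs of convex chains. Their entries can be as large as $n$, so (1) does not help. Result (2) does not apply either, since a chain may be impossible to reroute to a neighboring endpoint.

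\subsection{Our Result}

Throughout, let $S=n+\sum_{z\in P}|w(z)|$.

\begin{theorem}\label{thm:main}
MWCS can be solved in randomized time $\tO(\sqrt S\cdot n^{(5+2\omega)/4})$. For weights of absolute value $O(1)$ this is $\tO(n^{(7+2\omega)/4})$.
\end{theorem}

With $\omega\le 9/4$ \cite{OAI26}, bounded weights take time $O(n^{2.876})$, and the algorithm is truly sub-cubic whenever $S=O(n^{5/4-\eps})$. The earlier bound $\omega<2.372$ \cite{ADVXXZ25} gives $O(n^{2.936})$. We do not claim that the exponent is optimal.

The proof uses a variant of bounded differences in which each row has its own step sizes and entries may be missing.

\begin{definition}\label{def:gauge}
A \emph{gauge} of range $V$ is an integer matrix $U$ with non-decreasing rows and entries in $[0,V]$. Let $M$ be a matrix of the same shape with entries in $\mathbb Z\cup\{\infty\}$. A finite entry $M_{i,j}$ is \emph{tight} if
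\[
M_{i,j}\le M_{i,j'}+|U_{i,j}-U_{i,j'}|\qquad\text{for all } j'.
\]
We call $M$ \emph{$U$-bounded-difference} ($U$-BD) if all its finite entries are tight. The matrix $\prune_U(M)$ is obtained by replacing every entry that is not tight by $\infty$.
\end{definition}

For $U_{i,j}=Wj$ and finite $M$, being $U$-BD is the condition in (2).

\begin{theorem}\label{thm:product}
Let $A,B$ be $m\times m$ matrices over $\mathbb Z\cup\{\infty\}$, and let $U,U'$ be gauges of range $V\ge m$. If $B$ is $U'$-BD, then $\prune_U(A\star B)$ can be computed in randomized time $\tO(\sqrt V\,m^{1+\omega/2})$.
\end{theorem}

Theorem~\ref{thm:product} adapts the algorithms of \cite{BGSV17,CDXZ22}. Our main contribution is geometric: we show that pruning with a gauge of small range never destroys an optimal polygon.

\subsection{Our Approach}

\paragraph{From polygons to products}
Under duality, the lower hull of a polygon becomes a convex path in an arrangement of $n$ lines. We cut the dual plane recursively into cells. For each cell we store a matrix of costs of paths from one boundary point to another. The matrix of a cell results from those of its children by $O(1)$ many $(\min,+)$-products. This step gains nothing over the cubic algorithm unless the products are fast.

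\paragraph{Discarding entries that violate bounded differences}
Suppose that an optimal polygon contains a chain from $a$ to $p$, and that a much cheaper chain leads from $a$ to a point $p'$ near $p$. The two chains cannot simply be swapped, as they end at different points. We instead extend the cheap chain to a convex region and intersect it with the region bounded by the other sides of the polygon. The intersection is convex. Its weight is what a swap would give, except for the points in one vertical slab and two double wedges. Hence the chain to $p$ is nearly as cheap as any chain to a nearby point.

One of the wedges has apex $a$, so the meaning of ``nearby'' depends on the row. Ordering the columns along a spanning path with low crossing number works for all rows at once. For $m$ columns it gives a gauge of range $\tO(S\sqrt m)$.

\paragraph{Multiplying what is left}
Here we follow the three phases of \cite{BGSV17}. We start from an additive approximation of the answer. We then run a randomized product with small entries, which treats most triples $(i,k,j)$ correctly. Finally, we use bounded differences to locate the remaining triples without scanning all of them.

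\subsection{Applications}

Let $P$ consist of a red set $R$ and a blue set $\bar R$. The \emph{bichromatic discrepancy} of convex sets is the maximum of $\big||K\cap R|-|K\cap\bar R|\big|$ over convex $K$. When $|R|=|\bar R|$, dividing it by $|R|$ gives the two-sample Kolmogorov--Smirnov statistic with convex test sets. In \emph{minimum disagreement} we seek a convex set that minimizes the number of red points outside plus blue points inside. In \emph{convex separation with outliers} we delete as few points as possible so that the convex hull of the remaining red points contains no remaining blue point.

\begin{corollary}\label{cor:apps}
These three problems can be solved in randomized time $O(n^{2.876})$.
\end{corollary}

\subsection{Related Work}

\paragraph{Optimal Shapes}
For axis-parallel rectangles, bichromatic discrepancy takes $O(n^2\log n)$ time \cite{DGM96}, later improved to $O(n^2)$ for arbitrary weights \cite{BCNP14}. Convex polygons with a bounded number of sides are studied in \cite{DG95,Fis95}. Edelsbrunner and Guibas \cite{EG89} compute convex chains by sweeping the dual arrangement. We use their dual view, but combine partial solutions by nested dissection \cite{LRT79}.

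\paragraph{Structured $(\min,+)$-Products}
Bringmann et al.\ \cite{BGSV17} introduced the three-phase scheme and applied it to language edit distance and RNA-folding. They also noted that the approximation can be obtained by scaling. Chi, Duan, Xie and Zhang \cite{CDXZ22} made the entries small by reducing them modulo a random prime, and then subtracted the false matches. We use both ideas. Their algorithm has since been derandomized \cite{JPSX26}. Ordering vectors along a short spanning tree to speed up a matrix product appears in \cite{BL01}.

\subsection{Preliminaries and Notation}

Coordinates are handled on a real RAM. Randomized time means the expected time of an algorithm that is always correct. The $\tO$-notation hides factors polylogarithmic in $n$ and in the largest integer involved. As is customary, we write $m^\omega$ for $m^{\omega+o(1)}$. Two $m\times m$ matrices of polynomials with $0/1$ coefficients and degree $O(Q)$ can be multiplied in time $\tO(Qm^\omega)$.

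We write $p=(x_p,y_p)$. After a rotation, all points of $P$ have distinct $x$-coordinates. We need two standard geometric results.

\begin{lemma}[\cite{Cha93}]\label{lem:cutting}
There is a constant $c_0$ with the following property. For every fixed $r$ and any $m$ lines, one can partition the plane in time $O(m)$ into at most $c_0r^2$ possibly unbounded triangles, such that at most $m/r$ lines meet the interior of each triangle.
\end{lemma}

\begin{lemma}[\cite{CW89,Mat92}]\label{lem:crossing}
Any $m$ points, no three collinear, can be ordered in time $O(m^2)$ so that every line meets $O(\sqrt m)$ of the closed segments joining consecutive points.
\end{lemma}

The cited results count proper crossings. A line contains at most two of the points, so it touches at most four further segments.

\paragraph{Organization}
Section~\ref{sec:product} proves Theorem~\ref{thm:product}. Section~\ref{sec:geometry} shows that pruning is safe. Section~\ref{sec:algorithm} proves Theorem~\ref{thm:main}, and Section~\ref{sec:apps} derives the applications.

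\section{Fast Pruned \boldmath$(\min,+)$-Product}\label{sec:product}

Fix $A,B,U,U'$ as in Theorem~\ref{thm:product}. Adding a constant to all entries commutes with pruning, so we may assume that the finite entries of $A$ and $B$ lie in $[0,N]$. Define the \emph{envelope} of a matrix $M$ by
\[
\env(M)_{i,j}=\min_{j'}\{M_{i,j'}+|U_{i,j}-U_{i,j'}|\}.
\]
A finite entry is tight if and only if it equals the corresponding entry of the envelope. Two sweeps over each row compute $\env(M)$, and hence $\prune_U(M)$, in time $O(m^2)$.

\begin{lemma}\label{lem:env}
The matrices $\env(M)$ and $\prune_U(M)$ are $U$-BD. If $M'\ge M$ entry-wise and $M'$ agrees with $M$ on the tight entries of $M$, then $\env(M')=\env(M)$ and $\prune_U(M')=\prune_U(M)$.
\end{lemma}
\begin{proof}
Fix a row, omit its index, and let $d(j,j')=|U_j-U_{j'}|$. The triangle inequality gives $\env(M)_j\le\env(M)_{j'}+d(j,j')$, which proves the first claim.

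Suppose that $j'$ attains the finite minimum defining $\env(M)_j$. Then
\[
M_{j'}+d(j,j')=\env(M)_j\le\env(M)_{j'}+d(j,j'),
\]
so $M_{j'}$ is tight. Therefore $\env(M')\le\env(M)$, and the reverse inequality follows from $M'\ge M$. Finally, $\env(M)\le M\le M'$ shows that a tight entry of $M'$ is also a tight entry of $M$. The converse holds by assumption.
\end{proof}

The \emph{variation} of a row is the sum of the absolute differences between its consecutive finite entries. Rows of a $U$-BD or $U'$-BD matrix have variation at most $V$. After dividing by a positive integer and rounding, they have variation at most $V+m\le2V$.

\subsection{Phase 1: Approximating the envelope}

Let $A^\ell$ and $B^\ell$ be obtained by rounding all finite entries down to multiples of $2^\ell$. Put $C^\ell=A^\ell\star B^\ell$ and $E^\ell=\env(C^\ell)$. If $2^L>N$, the entries of $A^L$ and $B^L$ are $0$ or $\infty$, so one Boolean product gives $C^L$ and $E^L$. We proceed from $\ell=L-1$ down to $0$.

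\begin{lemma}\label{lem:three}
If $C^\ell_{i,j}$ is tight, then $C^\ell_{i,j}/2^\ell=\lceil E^{\ell+1}_{i,j}/2^\ell\rceil+b$ for some $b\in\{0,1,2\}$.
\end{lemma}
\begin{proof}
We have $C^{\ell+1}\le C^\ell\le C^{\ell+1}+2^{\ell+1}$ entry-wise, and hence $E^{\ell+1}\le E^\ell\le E^{\ell+1}+2^{\ell+1}$. A tight entry of $C^\ell$ equals the entry of $E^\ell$ and is a multiple of $2^\ell$.
\end{proof}

For each $b\in\{0,1,2\}$ we set
\[
F=A^\ell/2^\ell,\qquad G=B^\ell/2^\ell,\qquad T=\lceil E^{\ell+1}/2^\ell\rceil+b.
\]
The rows of $G$ and $T$ have variation at most $2V$. For every finite $T_{i,j}$, the next two phases count the \emph{witnesses}, that is, the indices $k$ with $F_{i,k}+G_{k,j}=T_{i,j}$.

Let $C'_{i,j}$ be $2^\ell$ times the smallest of the three targets that has a witness, or $\infty$ if none has. Then $C'\ge C^\ell$, with equality on the tight entries of $C^\ell$ by Lemma~\ref{lem:three}. Lemma~\ref{lem:env} gives $E^\ell=\env(C')$. For $\ell=0$ it also gives $\prune_U(A\star B)=\prune_U(C')$.

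\subsection{Phase 2: Counting with small entries}

Let $Q\ge2$ be a parameter, and pick a prime $q\in[Q,2Q]$ uniformly at random. Replace each finite entry $e$ of $F$ and $G$ by the monomial $\xi^{e\bmod q}$, and each $\infty$ by $0$. Multiply the two matrices in time $\tO(Qm^\omega)$. In entry $(i,j)$ of the result, add the coefficients of $\xi^\tau$ and $\xi^{\tau+q}$, where $\tau=T_{i,j}\bmod q$. The sum counts the indices $k$ for which
\[
F_{i,k}+G_{k,j}-T_{i,j}
\]
is finite and divisible by $q$. Call $(i,k,j)$ \emph{bad} if this value is a non-zero multiple of $q$. Subtracting the bad triples leaves exactly the witnesses.

\subsection{Phase 3: Listing the bad triples}

\begin{lemma}\label{lem:bad}
The bad triples can be listed in expected time $\tO(m^2+m^2V/Q)$.
\end{lemma}
\begin{proof}
Build a balanced binary tree on the columns, so that each node is an interval $J$. For every row of $G$ and $T$ and every $J$, store the smallest and largest finite entry in $J$.

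For each pair $(i,k)$ with $F_{i,k}$ finite, we search the tree from the root. We stop at $J$ if row $k$ of $G$ or row $i$ of $T$ has no finite entry there. Otherwise we form the integer interval
\[
R_J=\Big[F_{i,k}+\min_{j\in J}G_{k,j}-\max_{j\in J}T_{i,j},\ \ F_{i,k}+\max_{j\in J}G_{k,j}-\min_{j\in J}T_{i,j}\Big],
\]
where the extrema are over finite entries. The node \emph{survives} if $R_J$ contains a non-zero multiple of $q$, and only then do we visit its children. A leaf $j$ survives exactly when $(i,k,j)$ is bad, and in that case all its ancestors survive too.

There are $\Omega(Q/\log Q)$ primes in $[Q,2Q]$, and a non-zero integer $v$ has at most $\log_2|v|$ prime factors. So $J$ survives with probability $\tO(|R_J|/Q)$. The intervals $J$ on one level are disjoint. Hence the sizes $|R_J|$ on that level sum to at most $m$ plus the variations of the two rows, which is at most $5V$. One search therefore visits $\tO(1+V/Q)$ nodes in expectation.
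\end{proof}

\subsection{Running Time}

We run Phases 2 and 3 a total of $O(\log N)$ times, at an expected cost of $\tO(Qm^\omega+m^2V/Q)$ each. Set $Q=1+\lceil\sqrt V\,m^{1-\omega/2}\rceil$. Since $V\ge m$ and $\omega\le3$, both terms are $\tO(\sqrt V\,m^{1+\omega/2})$. This proves Theorem~\ref{thm:product}. Rectangular matrices with all dimensions at most $m$ are handled by padding with $\infty$.

\section{Bounded Differences for Convex Chains}\label{sec:geometry}

Replacing a convex set $K$ by the convex hull of $K\cap P$ does not change its weight. Solutions containing at most two points of $P$ can be checked directly. For the analysis we therefore fix an optimal convex polygon $K^*$ with at least three vertices, all in $P$.

\subsection{Chains and Dual Paths}

A \emph{chain} is a sequence of points of $P$ with increasing $x$-coordinates, such that the segments joining consecutive points have increasing slopes. Its \emph{cost} is the total weight of the points that lie strictly below it and strictly between its endpoints in $x$-order. Let $c(p,q)$ be the cost of the single segment $pq$. The cost of a chain is the sum of $c$ over its segments.

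We tabulate $c$ in time $O(n^2\log n)$. For each $p$, insert the points to its right, by increasing slope, into a search tree that maintains prefix sums in $x$-order.

Let $K$ be a convex polygon or segment with vertices in $P$, leftmost vertex $a$ and rightmost vertex $b$. Its lower hull $\gamma$ is a chain. Its upper hull becomes a chain $\bar\gamma$ when $P$ is reflected in the $x$-axis. We have
\begin{equation}\label{eq:weight}
w(K)=\sum_{z:\,x_a\le x_z\le x_b}w(z)\ -\ \cost(\gamma)\ -\ \cost(\bar\gamma).
\end{equation}
Conversely, any two such chains from $a$ to $b$ bound a convex set.

The \emph{dual line} of $p$ is $p^*=\{(t,y):y=x_pt-y_p\}$. A dual point $u=(t,y)$ corresponds to the primal line $\lambda(u)$ with slope $t$ and intercept $-y$. The point $p$ is below, on or above $\lambda(u)$ according as $u$ is below, on or above $p^*$. The lines $p^*$ and $q^*$ meet in a \emph{vertex} whose abscissa is the slope of $pq$. No three dual lines are concurrent.

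A \emph{path} is the graph of a convex piecewise linear function on a compact interval that runs along dual lines and whose endpoints are not vertices. It makes a \emph{turn} when it changes lines. The lines that it follows form a chain, and its cost is the cost of that chain. If one path ends where another begins, their union is a path and the costs add.

Let $\pi^*$ be the graph of $t\mapsto\max_{p\in K^*\cap P}(x_pt-y_p)$ over an interval containing the abscissae of all vertices in its interior. The chain of $\pi^*$ is the lower hull of $K^*$. For every $u$ on $\pi^*$, the line $\lambda(u)$ supports $K^*$ from below.

\subsection{The Exchange Lemma}

\begin{definition}\label{def:sep}
Let $p,p'\in P$ lie to the right of $a\in P$, and let $v\in p^*$ and $v'\in p'^*$ be dual points that are not vertices. A point $z\in P\setminus\{a\}$ \emph{separates} $v$ and $v'$ if at least one of the following holds:
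\begin{itemize}\itemsep0pt
\item[(i)] $z^*$ meets the closed segment $vv'$;
\item[(ii)] the vertical line through $z$ meets the closed segment $pp'$;
\item[(iii)] the line $az$ meets the closed segment $pp'$.
\end{itemize}
Let $\sep_a(v,v')$ be the sum of $|w(z)|$ over all separating points $z$.
\end{definition}

Each condition fails exactly when two points lie strictly on the same side of a line determined by $z$ and $a$. Hence $\sep_a$ satisfies the triangle inequality.

\begin{lemma}\label{lem:exchange}
Let $\pi$ be a subpath of $\pi^*$ from $u\in a^*$ to $v$, and let $\pi'$ be any path from $u$ to a point $v'$. If both paths have a turn, then
\[
\cost(\pi)\le\cost(\pi')+2\sep_a(v,v').
\]
\end{lemma}
\begin{proof}
Let $\gamma$ and $\gamma'$ be the chains of $\pi$ and $\pi'$. They start at $a$ and end at points $p$ and $p'$ to the right of $a$. Extend $\gamma$ to the left along $\lambda(u)$ and to the right along $\lambda(v)$. The result is the graph of a convex function. Let $H$ be the closed region above it. Define $H'$ in the same way from $\gamma'$, $\lambda(u)$ and $\lambda(v')$.

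Let $Z$ be the intersection of the closed half-planes that contain $K^*$ and are bounded by its sides \emph{outside} $\gamma$. Since $\lambda(u)$ and $\lambda(v)$ support $K^*$, we have $K^*=Z\cap H$. We compare $K^*$ with the convex set $K=Z\cap H'$.

Let $\Delta$ be the triangle that lies above $\lambda(u)$ and $\lambda(v)$ and below the line $ap$. We first show that $\Delta\subseteq Z$. Its corners $a$ and $p$ lie in $K^*$. If $t_u<t_v$ are the abscissae of $u$ and $v$, its third corner is
\[
o=a+\mu(1,t_u)=p-\mu'(1,t_v)\qquad\text{with }\mu,\mu'>0.
\]
Let $\nu$ be the outer normal of a side of $K^*$. The inequalities $\langle\nu,(1,t_u)\rangle>0>\langle\nu,(1,t_v)\rangle$ hold only for a lower side with slope between $t_u$ and $t_v$, that is, for a side of $\gamma$. For any other side, $\langle\nu,o\rangle$ is thus at most $\langle\nu,a\rangle$ or at most $\langle\nu,p\rangle$. So $o\in Z$, and $\Delta\subseteq Z$.

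Let $I(z)$ and $I'(z)$ indicate whether $z$ is counted in the cost of $\gamma$ and $\gamma'$, respectively. We claim that every $z\in P$ that does not separate $v$ and $v'$ satisfies
\begin{equation}\label{eq:indicator}
[z\in K]-[z\in K^*]=I(z)-I'(z).
\end{equation}
As (ii) fails, one of three cases applies.

\emph{Case 1: $x_z\le x_a$.} Here $H$ and $H'$ coincide, and both sides of \eqref{eq:indicator} vanish.

\emph{Case 2: $x_z>\max\{x_p,x_{p'}\}$.} As (i) fails, $z$ is on the same side of $\lambda(v)$ and $\lambda(v')$. So $z\in H$ if and only if $z\in H'$, and again both sides vanish.

\emph{Case 3: $x_a<x_z<\min\{x_p,x_{p'}\}$.} Now $I(z)-I'(z)=[z\in H']-[z\in H]$. If this is zero, so is the left side of \eqref{eq:indicator}. Otherwise $z$ lies in exactly one of $H$ and $H'$.
\begin{itemize}\itemsep0pt
\item Since $z$ lies in one of them, it is above $\lambda(u)$ and above one of $\lambda(v),\lambda(v')$. As (i) fails, it is above both.
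\item Since $z$ lies outside one of them, it is below one of the chains, and thus below one of the lines $ap,ap'$. As (iii) fails, it is below both.
\end{itemize}
Hence $z\in\Delta\subseteq Z$. The left side of \eqref{eq:indicator} is then $[z\in H']-[z\in H]$, as claimed.

For a separating point, the two sides of \eqref{eq:indicator} differ by at most $2$. Multiplying by $w(z)$ and summing over $P$ gives
\[
w(K)-w(K^*)\ge\cost(\pi)-\cost(\pi')-2\sep_a(v,v').
\]
The left side is at most $0$, because $K^*$ is optimal.
\end{proof}

\subsection{Constructing the Gauge}

A \emph{cell} is a convex polygon in the dual plane with $O(\log n)$ sides, whose boundary contains no vertex and whose corners lie on no dual line. A dual line that meets a cell crosses its boundary twice. We call the left crossing its \emph{entry port} and the right crossing its \emph{exit port}. Each port lies on exactly one dual line $p^*$, and we call $p$ its \emph{owner}.

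We precompute prefix sums of $|w|$ in $x$-order. For every $a\in P$, we also precompute them in the order of the slopes of the lines $az$. This takes time $O(n^2\log n)$.

\begin{lemma}\label{lem:gauge}
Let $X$ be a cell met by at most $m$ dual lines, and let $I$ be a set of at most $m$ ports of any cells. In time $\tO(m^2)$ we can order the exit ports of $X$, independently of $I$, and compute a gauge $U=U^{I,X}$ of range $O(S\sqrt m\log n)$ with the following property. Its rows are indexed by $I$ and its columns by the exit ports. If $u\in I$ has owner $a$, and the owners of the exit ports $v,v'$ lie to the right of $a$, then
\[
2\sep_a(v,v')\le|U_{u,v}-U_{u,v'}|.
\]
\end{lemma}
\begin{proof}
For each side $e$ of $X$, order the exit ports on $e$ by applying Lemma~\ref{lem:crossing} to their owners. Concatenate these orders.

Fix a row $u$ with owner $a$. Let $v_1,v_2,\dots$ be the subsequence of ports whose owners lie to the right of $a$. If $v_i$ and $v_{i+1}$ are on different sides, let $\sigma_i=S$. Otherwise let $\sigma_i$ be the sum, over the conditions (i)--(iii), of the total absolute weight of the points that satisfy the condition for $v_i$ and $v_{i+1}$. Each of the three terms is a difference of two prefix sums, where for (i) we sort the lines that cross the side. In both cases $\sigma_i\ge\sep_a(v_i,v_{i+1})$.

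Set $U_{u,v_i}=2(\sigma_1+\dots+\sigma_{i-1})$. Every other column repeats the preceding value, or is $0$ if there is none. The stated inequality follows from the triangle inequality for $\sep_a$.

It remains to bound the range. Changes of side contribute $O(S\log n)$. It therefore suffices to show that, on one side $e$, each $z$ is counted in $O(\sqrt m)$ steps.

Every line meets $O(\sqrt m)$ of the segments between consecutive owners. This stays true for the subsequence, since a line that meets a shortcut meets one of the segments that the shortcut replaces. That settles (ii) and (iii).

For (i), suppose that $z^*$ crosses $e$ at a point $s$ between two exit ports $v$ and $v'$, with owners $p$ and $p'$. We show that the line $\lambda(s)$, which depends only on $z$ and $e$, meets the segment $pp'$. Move a point $(t,y)$ along $e$ with constant velocity $(\dot t,\dot y)$. The function $x_pt-y_p-y$ vanishes at $v$ and has derivative $x_p\dot t-\dot y$. The sign of this derivative tells to which side of $e$ the vector $(1,x_p)$ points. At an exit port this vector points out of $X$, so the sign is the same for $p$ and $p'$. At $s$, the functions for $p$ and $p'$ thus have opposite signs, or one is zero. This means that $\lambda(s)$ meets $pp'$, and the crossing bound applies again.
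\end{proof}

Let $M$ be a matrix with the rows and columns of $U^{I,X}$. We call $M$ \emph{sound} if every finite $M_{u,v}$ is the cost of a path from $u$ to $v$ that has a turn.

\begin{corollary}\label{cor:safe}
Let $M$ be sound. Let $\pi$ be a subpath of $\pi^*$, with a turn, from $u\in I$ to an exit port $v$ of $X$. If $M_{u,v}\le\cost(\pi)$, then $M_{u,v}$ is tight for $U=U^{I,X}$.
\end{corollary}
\begin{proof}
Let $M_{u,v'}$ be finite. The owners of $v$ and $v'$ lie to the right of the owner of $u$, because both paths have a turn. Lemmas~\ref{lem:exchange} and~\ref{lem:gauge} give $M_{u,v}\le\cost(\pi)\le M_{u,v'}+|U_{u,v}-U_{u,v'}|$.
\end{proof}

\section{Fast Maximum-Weight Convex Set}\label{sec:algorithm}

\subsection{The Hierarchy of Cells}

The root cell is a rectangle that contains all vertices in its interior. We make it so tall that every dual line enters on the left side and exits on the right side, and we restrict $\pi^*$ to it.

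Let $r$ be a large constant. A cell $Y$ met by $m<12r$ lines is a leaf. Otherwise, we apply Lemma~\ref{lem:cutting} with parameter $2r$ to these $m$ lines. We then shift all triangles by one small generic vector. After the shift, no side of a triangle contains a vertex or a port of $Y$, and no corner lies on one of the $m$ lines. There are $O(m^2)$ incidences to avoid, so such a vector can be found in time $\tO(m^2)$. The children of $Y$ are its intersections with the shifted triangles that have non-empty interior.

For a small enough shift, a line meets a shifted triangle only if it meets the closure of the original one. At most six lines touch that closure without meeting its interior, since no three lines are concurrent. So $Y$ has at most $4c_0r^2$ children, each met by at most $m/(2r)+6\le m/r$ lines. The depth is $O(\log n)$ and each level adds at most three sides, so all children are cells.

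A path meets each side of a triangle at most twice, by convexity. Therefore a path inside $Y$ from an entry port to an exit port splits into at most $\rho=O(r^2)$ \emph{pieces}. Each piece runs inside one child, from an entry port of that child to an exit port.

\subsection{Merging the Children}

Let $\mathrm{in}(Y)$ and $\mathrm{out}(Y)$ be the entry and exit ports of $Y$. Algorithm~\ref{alg:solve} computes a matrix $M^Y$ with these rows and columns.

\begin{algorithm}[h]
\caption{$\textsc{Solve}(Y)$. The rows of $D$ are $\mathrm{in}(Y)$. Its columns are the ports of the children of $Y$, or $\mathrm{out}(Y)$ if $Y$ is a leaf.}\label{alg:solve}
\begin{algorithmic}[1]
\If{$Y$ is a leaf}
\State by brute force, let $D_{u,v}$ be the least cost of a path inside $Y$ from $u$ to $v$
\Else
\State $M^X\gets\textsc{Solve}(X)$ for every child $X$
\State set all entries of $D$ to $\infty$, except $D_{u,u}\gets0$ for $u\in\mathrm{in}(Y)$
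\For{$\rho$ rounds, and in each round for every child $X$}
\State $A\gets$ the columns $\mathrm{in}(X)$ of $D$
\State $C\gets\prune_U(A\star M^X)$ with $U=U^{\mathrm{in}(Y),X}$, using Theorem~\ref{thm:product}\label{line:product}
\For{all $u\in\mathrm{in}(Y)$ and $v\in\mathrm{out}(X)$}
\State let $k\in\mathrm{in}(X)$ be the port with the same owner as $v$
\State $D_{u,v}\gets\min\{D_{u,v},\,C_{u,v},\,A_{u,k}\}$\label{line:update}
\EndFor
\EndFor
\EndIf
\State $M\gets$ the columns $\mathrm{out}(Y)$ of $D$, with $M_{u,v}\gets\infty$ if $u$ and $v$ have the same owner
\State \Return $M^Y=\prune_U(M)$ with $U=U^{\mathrm{in}(Y),Y}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:invariant}
For every cell $Y$ of the hierarchy:
\begin{itemize}\itemsep0pt
\item[(a)] $M^Y$ is $U^{\mathrm{in}(Y),Y}$-BD;
\item[(b)] $M^Y$ is sound;
\item[(c)] if a subpath $\pi$ of $\pi^*$ runs inside $Y$ from $u\in\mathrm{in}(Y)$ to $v\in\mathrm{out}(Y)$ and has a turn, then $M^Y_{u,v}\le\cost(\pi)$.
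\end{itemize}
\end{lemma}
\begin{proof}
We argue by induction from the leaves. Part (a) follows from Lemma~\ref{lem:env}. For the children, it is the hypothesis that Theorem~\ref{thm:product} needs in line~\ref{line:product}.

Every finite entry of $D$ is the cost of a path between its two ports. Indeed, line~\ref{line:update} extends such a path either by a path represented in $M^X$ or by a straight segment of cost $0$. A path between ports with different owners has a turn. So $M$ is sound, and (b) follows. Each product $A\star M^X$ is sound as well, since the paths represented in $M^X$ have a turn.

For (c), we first show that $D_{u,v}\le\cost(\pi)$ at the end. This is immediate for a leaf. Otherwise, let $u=v_0,v_1,\dots,v_h=v$ be the endpoints of the pieces of $\pi$, where $h\le\rho$. Let $\pi_i$ be the prefix of $\pi$ that ends at $v_i$. We claim that $D_{u,v_i}\le\cost(\pi_i)$ after round $i$. This holds for $i=0$, and entries of $D$ never increase.

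Let the $i$-th piece lie in the child $X$. If it has no turn, the term $A_{u,k}$ in line~\ref{line:update} proves the claim. If it has a turn, then (c) for $X$ yields
\[
(A\star M^X)_{u,v_i}\le\cost(\pi_i).
\]
By Corollary~\ref{cor:safe} this entry is tight. It therefore appears in $C$ and is used in line~\ref{line:update}, which proves the claim.

Since $\pi$ has a turn, $u$ and $v$ have different owners. Thus $M_{u,v}\le\cost(\pi)$. By Corollary~\ref{cor:safe} once more, the final pruning keeps this entry.
\end{proof}

The rows and columns of the root matrix correspond to the points of $P$. Call this matrix $L$, and let $\bar L$ be the root matrix of the reflected instance. We choose $a,b$ to maximize
\[
\sum_{z:\,x_a\le x_z\le x_b}w(z)-L_{a,b}-\bar L_{a,b}.
\]
By (b) and \eqref{eq:weight}, every finite value of this expression is the weight of a convex set. Apply (c) to $K^*$, and to its mirror image, which is optimal for the reflected instance. This shows that the maximum is at least $w(K^*)$. The better of this maximum and the best solution with at most two points is therefore the optimum.

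To output the set itself, we compute a cheapest chain from $a$ to $b$ in each of the two instances. Start with $f(a)=0$ and $f=\infty$ elsewhere. Scan all pairs with $x_p<x_q$ by increasing slope, set $f(q)\gets\min\{f(q),f(p)+c(p,q)\}$, and record the updates. This takes time $O(n^2\log n)$.

\subsection{Total Running Time}

A cell met by $m$ lines requires $O(1)$ gauges and $O(1)$ products of dimension at most $m$. The gauges have range $V=O(S\sqrt m\log n)$, and we may take $V\ge m$. By Theorem~\ref{thm:product} and Lemma~\ref{lem:gauge}, the expected work for the cell is
\[
\tO\big(\sqrt V\,m^{1+\omega/2}\big)=\tO\big(\sqrt S\,m^{\beta}\big),\qquad\text{where }\beta=\frac{5+2\omega}{4}\ge\frac94 .
\]
At depth $d$ there are at most $(4c_0r^2)^d$ cells, each met by at most $n/r^d$ lines. The total is
\[
\tO\big(\sqrt S\,n^\beta\big)\cdot\sum_{d\ge0}\big(4c_0\,r^{2-\beta}\big)^d .
\]
For $r\ge(8c_0)^4$ the sum is at most $2$. The remaining steps take time $\tO(n^2)$. This proves Theorem~\ref{thm:main}.

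\section{Applications}\label{sec:apps}

We prove Corollary~\ref{cor:apps}. Give the red points weight $1$ and the blue points weight $-1$, so that $S=2n$.

\paragraph{Bichromatic Discrepancy}
The discrepancy is the larger of $\max_K w(K)$ and $\max_K(-w(K))$. Two calls to Theorem~\ref{thm:main} compute it.

\paragraph{Minimum Disagreement}
A set $K$ misclassifies $|R\setminus K|+|\bar R\cap K|=|R|-w(K)$ points. So a maximum-weight convex set makes the fewest errors.

\paragraph{Convex Separation with Outliers}
Deleting the points that a convex set misclassifies leaves a separable instance. Conversely, if a deletion leaves a separable instance, the convex hull of the remaining red points misclassifies only deleted points. The optimum thus equals that of minimum disagreement, and the misclassified points of an optimal convex set are the ones to delete.

\end{document}
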